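\documentclass[a4paper]{amsart}
\usepackage{amssymb,mathtools,enumerate,url}
\usepackage[margin=1.3in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{atheorem}{Theorem}
\renewcommand{\theatheorem}{\Alph{atheorem}}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\GG}{\mathbf{G}}
\newcommand{\Diff}{\mathrm{Diff}}
\newcommand{\Tor}{\mathrm{Tor}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\alg}{\mathrm{alg}}
\newcommand{\pr}{\mathrm{pr}}
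\newcommand{\Br}{\mathsf{d(s)Br}}
\newcommand{\lra}{\longrightarrow}

\title{Fixed vectors in the cohomology of Torelli groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{55R40, 11F75, 57S05, 20G05}
\keywords{Torelli groups, partial Torelli groups, Miller--Morita--Mumford classes}

\begin{document}

\begin{abstract}
Kupers and Randal-Williams determined, in a stable range, the algebraic part of the rational cohomology ring of the Torelli group of $\#^g S^n\times S^n$ relative to a disc. We give a short proof of their theorem, in both of its forms and in all the dimensions it covers. We compute only the classes fixed by the stabiliser of a hyperbolic subspace of the middle cohomology, and show that these determine the rest.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The mapping classes of a surface which act trivially on its homology form the Torelli group. Its rational cohomology is a representation of $\Sp_{2g}(\bZ)$, which has been studied intensively since the work of Johnson \cite{Johnson} and Hain \cite{Hain}. Kupers and Randal-Williams \cite{KRW} computed the algebraic part of this representation in a stable range, under a finiteness hypothesis, and solved the same problem unconditionally for the manifolds $W_g=\#^g S^n\times S^n$ of dimension $2n\geq 6$. Our purpose is to prove their result more simply.

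Throughout, $n=1$ or $n\geq 3$, and cohomology is rational unless other coefficients are shown. Put $H=H^n(W_g)$, with the form $\lambda(v,w)=\langle vw,[W_g]\rangle$. The automorphism group $\GG$ of $(H,\lambda)$ is $\Sp_{2g}$ for $n$ odd and $\mathrm{O}_{g,g}$ for $n$ even. The group $\Diff(W_g,D^{2n})$ of diffeomorphisms fixing a neighbourhood of a disc acts on $H$, with kernel the \emph{Torelli group} $\Tor(W_g,D^{2n})$. The image $G'_g$ has finite index in $\GG(\bZ)$, and equals it if $n=1$ or $n$ is even \cite{Kreck}. It acts on the ring
\[A=A_g\coloneqq H^*(B\Tor(W_g,D^{2n})).\]
A representation of $G'_g$ is \emph{algebraic} if it is restricted from a finite-dimensional representation of $\GG$, and $A^\alg$ denotes the sum of the algebraic subrepresentations of $A$.

\subsection{Characteristic classes}\label{sec:classes}
Let
\[\cV=H^*(B\SO(2n)\langle n\rangle)=\bQ[e,p_{\lceil (n+1)/4\rceil},\ldots,p_{n-1}],\]
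where $\langle n\rangle$ indicates the $n$-connected cover. Let $\cB$ be its basis of monomials, and $\cL_i\in\cV$ the image of the $i$th Hirzebruch class.

Consider a bundle $\pi\colon E\to X$ with fibre $W_g$, structure group $\Diff(W_g,D^{2n})$ and connected base. The centre of the disc gives a section $s$, along which the vertical tangent bundle $T_\pi E$ is trivial. As $W_g$ is $(n-1)$-connected, the Serre spectral sequence of the pair $(E,s(X))$ identifies $H^n(E,s(X))$ with the monodromy invariants in $H$. Thus an invariant $v\in H$ extends to a unique class $\iota(v)\in H^n(E)$ with $s^*\iota(v)=0$. For $c\in\cV$ and invariant $v_1,\ldots,v_r$, fibre integration gives the \emph{twisted Miller--Morita--Mumford class}
\begin{equation}\label{eq:kappa}
\kappa_c(v_1\otimes\cdots\otimes v_r)=\pi_!\big(c(T_\pi E)\,\iota(v_1)\cdots\iota(v_r)\big)\in H^{|c|+n(r-2)}(X).
\end{equation}
When $r=0$ we write $\kappa_c$. Over $B\Tor(W_g,D^{2n})$ these classes are defined for all $v_j\in H$.

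\subsection{The presentation}
For a finite-dimensional vector space $V$, let $F(V)$ be the graded-commutative algebra generated by symbols $\kappa_c(v_1\otimes\cdots\otimes v_r)$, with $c\in\cB$ and $v_j\in V$, of degree $|c|+n(r-2)>0$, subject to
\begin{enumerate}[\indent(i)]
\item linearity in each $v_j$,
\item $\kappa_c(v_{\sigma(1)}\otimes\cdots\otimes v_{\sigma(r)})=\mathrm{sign}(\sigma)^n\,\kappa_c(v_1\otimes\cdots\otimes v_r)$.
\end{enumerate}
We extend the notation linearly in $c$. Equivalently, $F(V)$ is free on the part of degree $>2n$ of $\cV\otimes\mathrm{Sym}(V[n])$, with degrees lowered by $2n$. Here $V[n]$ is $V$ placed in degree $n$, and $\mathrm{Sym}$ is the free graded-commutative algebra.

Choose bases $a_i$ and $a_i^\#$ of $H$ with $\lambda(a_i^\#,a_j)=\delta_{ij}$, and put $\omega=\sum_i a_i\otimes a_i^\#$. Let $R$ be the quotient of $F(H)$ by the relations
\begin{enumerate}[\indent(i)]
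\setcounter{enumi}{2}
\item $\sum_i\kappa_c(v\otimes a_i)\,\kappa_{c'}(a_i^\#\otimes w)=\kappa_{cc'}(v\otimes w)$,
\item $\sum_i\kappa_c(v\otimes a_i\otimes a_i^\#)=\kappa_{ec}(v)$,
\item $\kappa_{\cL_i}=0$.
\end{enumerate}
Here $v$ and $w$ are tensors of any length $\geq 0$, and a relation is imposed whenever the symbols in it have positive degree.

\begin{atheorem}\label{thm:A}
The classes \eqref{eq:kappa} define a $G'_g$-equivariant ring homomorphism
\[\phi\colon R\lra H^*(B\Tor(W_g,D^{2n}))^\alg.\]
If $2n\geq 6$, it is an isomorphism in degrees $*\leq N$ whenever $g\geq 6N+14$.

If $2n=2$ and $A_g^q$ is finite-dimensional for $q<N$ and all large $g$, it is an isomorphism in degrees $*\leq N$ for all large $g$.
\end{atheorem}

\subsection{The description as a coend}\label{sec:coend-def}
The second form of the result uses the downward (signed) Brauer category $\Br$, whose objects are finite sets. Its morphisms $S\to T$ are spanned by injections $T\hookrightarrow S$ together with a division of the complement into ordered pairs, and reversing a pair multiplies a morphism by $(-1)^n$. They are generated by bijections and by the \emph{contractions} $S\to S\setminus\{t,t'\}$ of one pair $(t,t')$. There is a contravariant functor $K^\vee(S)=H^{\otimes S}$, on which a contraction acts by inserting $\omega$ in the positions $(t,t')$.

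Let $\cP(S)$ have as basis the partitions of $S$ into finitely many, possibly empty, parts $S_\alpha$ with labels $c_\alpha\in\cB$, in which every part has positive degree $|c_\alpha|+n(|S_\alpha|-2)$. The degree of a partition is the sum of the degrees of its parts. As $\cB$ has no element of degree $n$, this is the space $\cP(S;\cB)'_{\geq 0}$ of \cite{KRW}.

A contraction acts on $\cP(S)\otimes\det(\bQ^S)^{\otimes n}$ as follows. It deletes $t$ and $t'$ from the partition. If they lay in one part, the label of that part is multiplied by $e$; otherwise their two parts are merged and the labels are multiplied. On the determinant it acts by $t\wedge t'\wedge\eta\mapsto\eta$. Disjoint union, tensor product and exterior product make the coend $K^\vee\otimes^{\Br}(\cP\otimes\det^{\otimes n})$ a graded-commutative ring. In it, $\kappa_c$ denotes a single empty part with label $c$.

\begin{atheorem}\label{thm:B}
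For every $g$ there is an isomorphism
\[\frac{K^\vee\otimes^{\Br}(\cP\otimes\det^{\otimes n})}{(\kappa_{\cL_i}\mid 4i>2n)}\cong R\]
of commutative rings in graded $G'_g$-representations. Hence the left-hand side has a morphism to $H^*(B\Tor(W_g,D^{2n}))^\alg$ which is an isomorphism in the ranges of Theorem \ref{thm:A}.
\end{atheorem}

\begin{remark}\mbox{}
\begin{enumerate}[\indent(i)]
\item These are Theorems A and B of \cite{KRW}. For $2n=2$ the latter originally also asserted injectivity in degree $N+1$, a clause which its authors withdrew in \cite{Erratum}.
\item Gaifullin \cite{Gaifullin} has recently proved the finiteness hypothesis for every $N$. Given this, the withdrawn clause follows from Theorem \ref{thm:A} with $N+1$ in place of $N$. We make no other use of his work.
\end{enumerate}
\end{remark}

\subsection{The method, and earlier work}
Let $U\subset H$ be the cohomology of the first $k$ handles of $W_g$, and let $\Lambda\leq G'_g$ consist of the elements of determinant $1$ which fix $U$ pointwise. We study the maps
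\begin{equation}\label{eq:sandwich}
F(U)/(\kappa_{\cL_i})\lra R^\Lambda\overset{\phi}\lra A^\Lambda .
\end{equation}
The composite is an isomorphism in a range. This comes from the theorem of Galatius and Randal-Williams, because fixing $U$ is a tangential structure. The first map is surjective, because relations (iii) and (iv) remove the copies of $\omega$ from an invariant tensor. So $\phi$ is an isomorphism on $\Lambda$-fixed vectors. Finally, if $k\geq g/2$ then every non-zero algebraic representation has such a vector. For $2n\geq 6$ this is the whole proof. For surfaces we must keep $k$ bounded, and Section \ref{sec:surfaces} shows that we may.

The proof in \cite{KRW} computes the cohomology of $B\Diff(W_g,D^{2n})$ with coefficients in all tensor powers of $H$, as a functor on the Brauer category. It recovers $A^\alg$ from this functor by a form of Schur--Weyl duality, and then extracts the presentation by a calculus of signed graphs. None of these steps is needed here. That proof was corrected in \cite{Corrigendum}, and for surfaces it now also uses the uniform twisted stability theorem of \cite{MPPRW}. So does Putman's simplified treatment of $H^2$ for surfaces \cite{Putman26}. We do not use that theorem, but for surfaces we use Putman's stability theorem, with constant coefficients, for partial Torelli groups \cite{Putman23}.

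Several ingredients are borrowed. Twisted Miller--Morita--Mumford classes and their contraction formulas go back to Kawazumi and Morita \cite{Kawazumi,KM}. Adding an Eilenberg--MacLane space to the tangential structure is an idea of Randal-Williams \cite{RW}. It is used in \cite{KRW} with a space of degree $n+1$ or $n+2$, whereas we take degree $n$. Our use of Borel's theorem and the signature theorem follows \cite{ERW,KRW}. Passing to the fixed vectors of a stabiliser is modelled on the specialisation functor of Sam and Snowden \cite{SS}, and the argument of Section \ref{sec:surfaces} is in the spirit of central stability \cite{MPW}.

\section{Preliminaries on representations}

Let $x_j,y_j\in H^n(W_g;\bZ)$ be a hyperbolic pair coming from the $j$th handle, so that $\lambda(x_j,y_j)=1$. Write $g=k+h$ with $k\geq 1$ and $h\geq 4$. Let $U_\bZ$ be spanned by the first $k$ pairs, and put $U=U_\bZ\otimes\bQ$. Let $\GG^\circ$ be the identity component of $\GG$, and let $\GG_U\leq\GG^\circ$ be the pointwise stabiliser of $U$, which is $\Sp(U^\perp)$ or $\SO(U^\perp)$. Then $\Lambda=G'_g\cap\GG_U(\bQ)$ has finite index in $\Sp_{2h}(\bZ)$ or $\SO_{h,h}(\bZ)$.

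\subsection{Arithmetic groups}
By Borel's density theorem, $G'_g$ is Zariski dense in $\GG$ and $\Lambda$ is Zariski dense in $\GG_U$. So subrepresentations and quotients of algebraic representations are algebraic. Moreover an algebraic representation $V$ is semisimple over both $G'_g$ and $\Lambda$, and $V^\Lambda=V^{\GG_U}$.

\begin{theorem}[Borel, Margulis]\label{thm:borel}
Let $\Lambda$ have finite index in $\Sp_{2h}(\bZ)$ or $\SO_{h,h}(\bZ)$, with $h\geq 4$. In degrees $*\leq h-2$:
\begin{enumerate}[\indent(a)]
\item $H^*(\Lambda)$ is polynomial, on one generator in each of the degrees $2,6,10,\ldots$ in the symplectic case and $4,8,12,\ldots$ in the orthogonal case;
\item $H^*(\Lambda)\otimes V^\Lambda\to H^*(\Lambda;V)$ is an isomorphism for every finite-dimensional $\bQ[\Lambda]$-module $V$.
\end{enumerate}
\end{theorem}

Part (a), and part (b) for algebraic representations of the simply connected form of the group, are due to Borel \cite{Borel74,Borel81}; for the range see \cite{Tshishiku,LiSun}. By superrigidity \cite{Margulis}, any $V$ agrees with such a representation on a normal subgroup $\Lambda'$ of finite index. By (a) and the transfer, $\Lambda/\Lambda'$ acts trivially on $H^*(\Lambda')$ in this range, so taking its invariants gives (b) in general.

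\subsection{Fixed vectors}
The following is a case of the classical branching laws. We include a direct proof.

\begin{lemma}\label{lem:fixed}
An irreducible representation $V$ of $\GG^\circ$ whose highest weight has at most $2k$ non-zero entries satisfies $V^{\GG_U}\neq 0$. In particular, a non-zero algebraic representation has a non-zero $\Lambda$-fixed vector if $2k\geq g$, or if it is a subquotient of a sum of powers $H^{\otimes q}$ with $q\leq 2k$.
\end{lemma}

\begin{proof}
Let the highest weight have $l\leq\min(2k,g)$ non-zero entries. It is the weight of a highest weight vector $w\in H^{\otimes q}$ which is a tensor product of vectors $x_1\wedge\cdots\wedge x_j$ with $j\leq l$. (In the orthogonal case, use $y_g$ in place of $x_g$ if the last entry is negative.) So we may assume that $V\subset H^{\otimes q}$ contains a non-zero $w\in L^{\otimes q}$, where $L$ is isotropic of dimension $l$.

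Put $m=\min(k,h)$. The vectors
\[x_j+x_{k+j},\quad y_j-y_{k+j}\quad(j\leq m),\qquad x_j\quad(m<j\leq k)\]
span an isotropic subspace of dimension $k+m=\min(2k,g)$ which meets $U^\perp$ trivially. By Witt's theorem there is therefore a $\gamma\in\GG(\bQ)$ with $\gamma L\cap U^\perp=0$. If $\det\gamma=-1$, compose with the exchange of $x_1$ and $y_1$; thus we may take $\gamma\in\GG^\circ(\bQ)$.

The orthogonal projection $\pr\colon H\to U$ is $\GG_U$-invariant and is injective on $\gamma L$. So $\pr^{\otimes q}\colon V\to U^{\otimes q}$ is invariant and does not kill $\gamma w$. Hence $V$ has non-zero coinvariants, and by semisimplicity non-zero invariants. For the last sentence, a weight has at most $g$ non-zero entries, and a weight of $H^{\otimes q}$ has at most $q$.
\end{proof}

\subsection{The invariants of $R$}
A generator with $r$ arguments has degree at least $\max(1,r-2)\geq r/3$. So $R^d$ is spanned by the images of finitely many equivariant maps
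\begin{equation}\label{eq:monomial}
\kappa_{c_1}\cdots\kappa_{c_m}\colon H^{\otimes q}=H^{\otimes r_1}\otimes\cdots\otimes H^{\otimes r_m}\lra R^d,\qquad q\leq 3d.
\end{equation}
In particular $R^d$ is algebraic.

\begin{lemma}\label{lem:onto}
The map $F(U)\to R^\Lambda$ is surjective in each degree $d$ with $3d<2h$.
\end{lemma}

\begin{proof}
By semisimplicity, $(R^d)^\Lambda$ is spanned by the images of $\GG_U$-invariant tensors under the maps \eqref{eq:monomial}. Write $\omega=\omega_U+\omega_{U^\perp}$ according to $H=U\oplus U^\perp$. By the first fundamental theorem of invariant theory \cite[Theorems 2.9.A, 6.1.A]{Weyl}, the invariant tensors are spanned by permutations of the tensors $u\otimes\omega_{U^\perp}^{\otimes b}$, with $u$ in a tensor power of $U$. No determinants occur, since $q<2h$. Substituting $\omega_{U^\perp}=\omega-\omega_U$, they are also spanned by permutations of the tensors $u\otimes\omega^{\otimes b}$.

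Suppose $b>0$ and pick one copy of $\omega$. Its two positions belong either to two different generators or to the same one. By (ii) and graded commutativity we can move them, up to sign, to the places shown in (iii) or (iv). That relation then gives an expression of the same kind with $b-1$ copies of $\omega$. When $b=0$ we have an element of the image of $F(U)$.
\end{proof}

\section{Relations among twisted Miller--Morita--Mumford classes}

We use the family signature theorem \cite{Atiyah}: for $4i>2n$, the class $\kappa_{\cL_i}$ on $B\Diff(W_g,D^{2n})$ is pulled back from a class $\sigma_i\in H^{4i-2n}(BG'_g)$. (The classes $p_j(T_\pi E)$ with $4j\leq n$, which are omitted from $\cV$, are zero, since they vanish on the section and on the fibre.)

\begin{proposition}\label{prop:relations}
The classes \eqref{eq:kappa} on $X=B\Tor(W_g,D^{2n})$ satisfy (i)--(v), and define an equivariant ring homomorphism $\phi\colon R\to A^\alg$.
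\end{proposition}

\begin{proof}
Relations (i) and (ii) are clear, and (v) follows from the signature theorem. Equivariance follows from the uniqueness of $\iota$. The image lies in $A^\alg$ because each $R^d$ is algebraic. It remains to prove (iii) and (iv).

Let $\nu=s_!(1)\in H^{2n}(E)$. Then $\pi_!(\nu z)=s^*z$ for all $z$, and $s^*\nu=0$ because $s^*T_\pi E$ is trivial. By the Leray--Hirsch theorem, $1$, the $\iota(a_i)$ and $\nu$ form a basis of $H^*(E)$ over $H^*(X)$. For the pairing $\pi_!(zz')$ the dual basis is $\nu$, the $\iota(a_i^\#)$ and $1$. Hence every $z\in H^*(E)$ satisfies
\begin{equation}\label{eq:expand}
z=\pi^*\pi_!(\nu z)+\sum_i\iota(a_i)\,\pi^*\pi_!\big(\iota(a_i^\#)z\big)+\nu\,\pi^*\pi_!(z).
\end{equation}
For $v=v_1\otimes\cdots\otimes v_r$ write $\iota(v)=\iota(v_1)\cdots\iota(v_r)$. In the situation of (iii), put $z'=c(T_\pi E)\iota(v)$ and $z=c'(T_\pi E)\iota(w)$. Both are monomials of positive degree, so $s^*z'=s^*z=0$. Multiplying \eqref{eq:expand} on the left by $z'$ and applying $\pi_!$ gives (iii).

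As the pairing is perfect, a class $\delta\in H^*(E\times_XE)$ is determined by the operator $z\mapsto(\pr_1)_!(\delta\cdot\pr_2^*z)$. The class dual to the diagonal gives the identity operator. By \eqref{eq:expand}, so does $1\times\nu+\sum_i\iota(a_i)\times\iota(a_i^\#)+\nu\times 1$. These two classes are therefore equal, and restricting to the diagonal gives
\[e(T_\pi E)=2\nu+\sum_i\iota(a_i)\,\iota(a_i^\#).\]
In the situation of (iv) we again have $s^*z'=0$, so multiplying by $z'$ and applying $\pi_!$ gives (iv).
\end{proof}

\section{The cohomology of partial Torelli spaces}

Let $X_U$ be the covering space of $B\Diff(W_g,D^{2n})$ corresponding to $\Lambda\leq G'_g$. There is a fibration sequence
\begin{equation}\label{eq:fibration}
B\Tor(W_g,D^{2n})\lra X_U\lra B\Lambda,
\end{equation}
and the classes \eqref{eq:kappa} with all $v_j\in U$ give a ring homomorphism $F(U)\to H^*(X_U)$. In this section we fix $N\geq 0$ and assume that
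\begin{equation}\label{eq:range}
h\geq 3N+7,\qquad\text{and also }\ g\geq(2k+2)(N+3)\ \text{ if } n=1.
\end{equation}

\subsection{Stable cohomology}
We recall the results that we need. Let $W_{g,1}$ be $W_g$ with the interior of the disc removed. Let $\theta\colon B\to B\mathrm{O}(2n)$ be an orientable tangential structure with $B$ of finite type. Choose a $\theta$-structure on $W_{g,1}$ whose underlying map to $B$ is $n$-connected, and let $\cM$ be its component in the moduli space of $\theta$-manifolds with the same boundary condition.

There is a map $\alpha\colon\cM\to\Omega^\infty_0\mathrm{MT}\theta$. The cohomology of the target is the free graded-commutative algebra on $H^{>2n}(B)$, with degrees lowered by $2n$, and the generator given by $z$ pulls back to the fibre integral of $z$ \cite[Section 2.5]{GRW14}. A $\theta$-structure on a handle $W_{1,1}$ is \emph{admissible} if on each of its two thickened cores $S^n\times D^n$ it extends over $\mathbb{R}^{2n}$, for some embedding of that core.

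\begin{theorem}[Galatius--Randal-Williams {\cite[Corollary 1.8, Theorem 1.5]{GRW17}}]\label{thm:grw}\mbox{}
\begin{enumerate}[\indent(a)]
\item If $2n\geq 6$, $B$ is simply connected, and the structure is admissible on $h$ disjoint handles, then $\alpha$ is acyclic in degrees $3*\leq h-4$. That is, it is a homology isomorphism in these degrees for every local system on the target.
\item In every even dimension, including $2n=2$, the map $\alpha$ becomes acyclic in the colimit over adding admissible handles.
\end{enumerate}
\end{theorem}

For $n=1$ the components of $\Diff(W_g,D^2)$ are contractible \cite{ES}. So $X_U$ classifies the group of mapping classes fixing $U$, which is called a partial Torelli group.

\begin{theorem}[Putman {\cite[Theorem A]{Putman23}}]\label{thm:putman}
For $n=1$ and fixed $k$, increasing $g$ by one induces an isomorphism on $H_j(X_U;\bZ)$ if $g\geq(2k+2)j+4k+2$.
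\end{theorem}

\begin{proposition}\label{prop:partial}
The map $F(U)\to H^*(X_U)$ is an isomorphism in degrees $*\leq N+1$.
\end{proposition}

\begin{proof}
Take $B=B\SO(2n)\langle n\rangle\times K(U_\bZ^\vee,n)$, with $\theta$ pulled back from the first factor. The space of $\theta$-structures on $W_g$ which are standard on the disc is a product of two spaces. The first consists of lifts to $B\SO(2n)\langle n\rangle$. It is non-empty because $W_{g,1}$ is parallelisable, and then contractible by obstruction theory. The second consists of maps $W_g/D^{2n}\to K(U_\bZ^\vee,n)$ preserving the basepoint. Its $i$th homotopy group is $\widetilde H^{n-i}(W_g;U_\bZ^\vee)$, so it is equivalent to the discrete set $\Hom(U_\bZ,H^n(W_g;\bZ))$.

Choose the structure given by the inclusion of $U_\bZ$. Then $\cM$ is the cover of $B\Diff(W_g,D^{2n})$ corresponding to the pointwise stabiliser of $U$. The map $W_{g,1}\to B$ is $n$-connected, because $U_\bZ$ is a summand. The structure is admissible on the last $h$ handles, because there the map to $K(U_\bZ^\vee,n)$ is null and the lift is unique.

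We have $H^*(B)=\cV\otimes\mathrm{Sym}(U[n])$. A class $u\in U\subset H^n(B)$ pulls back to a class on the total space which restricts to $u$ on the fibre and to $0$ on the section, that is, to $\iota(u)$. Thus $H^*(\Omega^\infty_0\mathrm{MT}\theta)=F(U)$, and $\alpha^*$ is given by \eqref{eq:kappa}. By \eqref{eq:range} it is an isomorphism in degrees $*\leq N+1$. For $2n\geq 6$ this is Theorem \ref{thm:grw}(a), and for $2n=2$ it is Theorems \ref{thm:grw}(b) and \ref{thm:putman}.

If $n$ is odd then $X_U=\cM$ and we are done. If $n$ is even then $X_U$ is the double cover of $\cM$ defined by the determinant. As $\alpha$ is an isomorphism on $H_1(-;\bZ)$, this cover is pulled back from a connected double cover of $\Omega^\infty_0\mathrm{MT}\theta$. By acyclicity the two covers have the same cohomology in our range. Finally, a connected double cover of an $H$-space has the same rational cohomology as its base, since the deck transformation is homotopic to the identity.
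\end{proof}

\subsection{Fixed vectors in the cohomology of the Torelli space}

\begin{proposition}\label{prop:invariants}
If $A^q$ is finite-dimensional for $q<N$, then $F(U)/(\kappa_{\cL_i})\to A^\Lambda$ is an isomorphism in degrees $*\leq N$.
\end{proposition}

\begin{proof}
First, $\cL_i\neq 0$ in $\cV$ when $4i>2n$. Indeed, put $m=\lceil(n+1)/4\rceil$. Then $i\geq m$ and $n\geq 2m-1$, so some monomial in $p_m,\ldots,p_{n-1},p_n=e^2$ has degree $4i$. Every monomial of this degree has non-zero coefficient in the Hirzebruch polynomial, by a theorem of Berglund and Bergstr\"om \cite{BB}.

The $\kappa_{\cL_i}$ have distinct even degrees, so they form part of a free generating set of $F(U)$. Hence $F(U)=P\otimes M$, where $P=\bQ[\kappa_{\cL_i}\mid 4i>2n]$ and $M\cong F(U)/(\kappa_{\cL_i})$ is free on the other generators. By Proposition \ref{prop:partial}, the monomials in the $\sigma_i$ of degree $\leq N+1$ are linearly independent in $H^*(X_U)$, and so in $H^*(\Lambda)$. By Theorem \ref{thm:borel}(a) they form a basis of $H^*(\Lambda)$ in these degrees, which we thereby identify with $P$. By Theorem \ref{thm:borel}(b), the Serre spectral sequence of \eqref{eq:fibration} has
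\[E_2^{p,j}=P^p\otimes(A^j)^\Lambda\qquad\text{for } j<N,\ p\leq N+1.\]

We show by induction on $q\leq N$ that $M^q\to E_2^{0,q}=(A^q)^\Lambda$ is an isomorphism. For $t\in\{q,q+1\}$ let $I^t\subset H^t(X_U)$ be the step of the Serre filtration whose graded pieces are the $E_\infty^{t-j,j}$ with $j<q$. It contains $\bigoplus_{j<q}P^{t-j}\otimes M^j$. By the inductive hypothesis,
\[\dim I^t=\sum_{j<q}\dim E_\infty^{t-j,j}\leq\sum_{j<q}\dim E_2^{t-j,j}=\sum_{j<q}\dim(P^{t-j}\otimes M^j)\leq\dim I^t,\]
so equality holds throughout. For $t=q+1$ this shows that no differential leaves $E^{0,q}$, so $H^q(X_U)\to E_2^{0,q}$ is onto. For $t=q$ it shows that the kernel $I^q$ of this map is $\bigoplus_{j<q}P^{q-j}\otimes M^j$, which is a complement to $M^q$.
\end{proof}

\begin{corollary}\label{cor:criterion}
Suppose that $A^q$ is finite-dimensional for $q<N$, and let $d\leq N$. If every non-zero algebraic subrepresentation of $R^d$ or of $A^d$ has a non-zero $\Lambda$-fixed vector, then $\phi\colon R^d\to(A^d)^\alg$ is an isomorphism.
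\end{corollary}

\begin{proof}
In degree $d$ the first map of \eqref{eq:sandwich} is onto by Lemma \ref{lem:onto}, and the composite is bijective by Proposition \ref{prop:invariants}. So $\phi\colon(R^d)^\Lambda\to(A^d)^\Lambda$ is bijective. The kernel of $\phi$ then has no non-zero fixed vector, and must vanish. If $V\subset A^d$ is algebraic, choose a complementary subrepresentation $V'$ to $V\cap\phi(R^d)$ in $V$. Any fixed vector of $V'$ lies in $\phi(R^d)$ and so is zero. Hence $V'=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A} for $2n\geq 6$]
Each $A^q$ is finite-dimensional, by a theorem of Kupers \cite[Corollary 5.5]{Kupers}. Take $k=\lceil g/2\rceil$ and $h=\lfloor g/2\rfloor$. Then \eqref{eq:range} holds for $g\geq 6N+14$, and Lemma \ref{lem:fixed} supplies the hypothesis of Corollary \ref{cor:criterion}.
\end{proof}

\section{The case $2n=2$}\label{sec:surfaces}

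For surfaces, condition \eqref{eq:range} excludes $k\geq g/2$, but for any fixed $k$ it holds once $g$ is large. We show that one fixed $k$ is enough. Throughout this section we assume that $A_g^q$ is finite-dimensional for $q<N$ and all large $g$.

Write $\Gamma_g=\pi_0\Diff(W_g,D^2)$ and $G_g=\Sp_{2g}(\bZ)$. For $g'\leq g$, including the first $g'$ handles gives subgroups $\Gamma_{g'}\leq\Gamma_g$ and $G_{g'}\leq G_g$, and a $G_{g'}$-equivariant restriction map $A_g\to A_{g'}$. The group $\Lambda$ is conjugate to $G_{g-k}$.

We use the complex of tethered tori in $W_{g,1}$, which is $\lfloor(g-3)/2\rfloor$-connected by Hatcher and Vogtmann \cite{HV}; see also \cite[Section 1]{Putman23}. The tethers order the vertices of each simplex. The group $\Gamma_g$ acts transitively on the $p$-simplices, with stabiliser conjugate to $\Gamma_{g-p-1}$. So for any $\Gamma_g$-module $Q$ there is a spectral sequence
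\begin{equation}\label{eq:tether}
E_1^{p,j}=H^j(\Gamma_{g-p-1};Q)\Longrightarrow H^{p+j}(\Gamma_g;Q)\qquad\text{in degrees } p+j\leq(g-3)/2,
\end{equation}
whose edge homomorphism is restriction to $\Gamma_{g-1}$.

\begin{proposition}\label{prop:bounded}
There is a $k$ such that, for all large $g$ and all $q\leq N$, every non-zero algebraic subrepresentation of $A_g^q$ has a non-zero $G_{g-k}$-fixed vector.
\end{proposition}

\begin{proof}
We argue by induction on $q$, so suppose that $k\geq 1$ works in all degrees $j<q$. Below, the meaning of ``large $g$'' never depends on the representation $V$.

\emph{Step 1. If $g$ is large and $V$ is algebraic with $V^{G_{g-k}}=0$, then}
\[H^j(\Gamma_g;V^\vee)=0\ \text{ for } j<q,\qquad H^q(\Gamma_g;V^\vee)=\Hom_{G_g}(V,A_g^q).\]
For $j<q$ the inductive hypothesis gives $\Hom_{G_g}(V,A^j_g)=0$. As $A_g^j$ is finite-dimensional, Theorem \ref{thm:borel}(b) then gives $H^p(G_g;\Hom(V,A_g^j))=0$ for $p\leq q+1$. The claim follows from the Serre spectral sequence of $B\Gamma_g\to BG_g$.

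\emph{Step 2. There is a $g_0$ such that, for $g>g_0$, every non-zero algebraic $V\subset A^q_g$ has non-zero image in $A^q_{g-1}$.}

Put $m=k+q+1$, and suppose first that $V^{G_{g-m}}\neq 0$. Let $U$ come from the first $m$ handles. Then $V$ contains a non-zero vector fixed by the stabiliser of $U$. By Proposition \ref{prop:invariants} this is the image of a non-zero element of $F(U)/(\kappa_{\cL_i})$. Miller--Morita--Mumford classes of positive degree are unchanged by adding a trivial handle, so its restriction is the image of the same element in $A_{g-1}$. This is non-zero by Proposition \ref{prop:invariants} in genus $g-1$.

Suppose instead that $V^{G_{g-m}}=0$. Then Step 1 applies to $V$ in each of the genera $g,g-1,\ldots,g-q-1$. In \eqref{eq:tether} with $Q=V^\vee$ we therefore have $E_1^{p,q-p}=0$ for $1\leq p\leq q$, so $H^q(\Gamma_g;V^\vee)\to H^q(\Gamma_{g-1};V^\vee)$ is injective. By Step 1 this is the restriction map
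\[\Hom_{G_g}(V,A_g^q)\lra\Hom_{G_{g-1}}(V,A_{g-1}^q).\]
Applying it to the inclusion of $V$ proves the claim.

\emph{Step 3.} Let $g$ be large and let $V\subset A_g^q$ be non-zero and algebraic. Its image in $A_{g-1}^q$ is algebraic for $G_{g-1}$, so Step 2 can be repeated, and $V\to A^q_{g_0}$ is non-zero. Mapping classes supported on the last $g-g_0$ handles commute with $\Gamma_{g_0}$, so this map is invariant under a conjugate of $G_{g-g_0}$. Thus $V$ has non-zero coinvariants, and hence non-zero invariants, for $G_{g-g_0}$. So $\max(k,g_0)$ works in all degrees $\leq q$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A} for $2n=2$]
Take $k$ as in Proposition \ref{prop:bounded}, increased if necessary so that $2k\geq 3N$. For large $g$, condition \eqref{eq:range} holds. The hypothesis of Corollary \ref{cor:criterion} holds for $A^d$ by Proposition \ref{prop:bounded}, and for $R^d$ by \eqref{eq:monomial} and Lemma \ref{lem:fixed}.
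\end{proof}

\section{The coend}

\begin{proof}[Proof of Theorem \ref{thm:B}]
The coend is the quotient of
\[\bigoplus_S H^{\otimes S}\otimes\cP(S)\otimes\det(\bQ^S)^{\otimes n}\]
by the relations $K^\vee(f)\xi\otimes\zeta=\xi\otimes f_*\zeta$, and it suffices to impose these when $f$ is a bijection or a contraction. Let $C$ be the ring obtained by imposing them for bijections only.

Given a labelled partition of $S$, order its parts and the elements of each part, and let $t_1,\ldots,t_q$ be the resulting list of the elements of $S$. Define $C\to F(H)$ by
\[\Big(\bigotimes_{t\in S}v_t\Big)\otimes\{(S_\alpha,c_\alpha)\}\otimes(t_1\wedge\cdots\wedge t_q)^{\otimes n}\longmapsto\prod_\alpha\kappa_{c_\alpha}\Big(\bigotimes_{t\in S_\alpha}v_t\Big).\]
Reordering one part by $\sigma$ multiplies both sides by $\mathrm{sign}(\sigma)^n$. Exchanging adjacent parts of sizes $r$ and $r'$ multiplies both sides by $(-1)^{nrr'}$, since labels have even degree. So the map is well defined, and it is an equivariant ring homomorphism. The same two observations show that (ii) and graded commutativity hold in $C$, as (i) plainly does. Reading the formula backwards therefore defines an inverse.

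Now consider the contraction of $(t,t')$. Choose the orderings so that $t$ immediately precedes $t'$: either they end one part, or $t$ ends one part and $t'$ begins the next. Moving $t\wedge t'$ to the front of the exterior product introduces no sign. So in $F(H)$ the relation for this contraction is (iv) or (iii) respectively, multiplied by the generators of the remaining parts, and every such multiple arises in this way. The coend is therefore $F(H)$ modulo the ideal generated by (iii) and (iv). Dividing by the $\kappa_{\cL_i}$ gives $R$.
\end{proof}

\section{Ranges}

We have not tried to optimise the ranges. For odd $n\geq 3$ the bound in Theorem \ref{thm:A} improves to $g\geq 4N+10$. In this case no double cover is needed in Proposition \ref{prop:partial}, and the structure $\theta$ is spherical, so \cite[Corollary 1.8]{GRW17} applies in degrees $2*\leq h-3$. Also, Lemma \ref{lem:onto} holds in all degrees for symplectic groups. Thus $h\geq 2N+5$ suffices.

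For surfaces, the induction in Proposition \ref{prop:bounded} gives the statement for large $g$, as in Theorems A and B of \cite{KRW}, but no useful explicit bound. For such bounds see \cite{Corrigendum}.

\end{document}
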